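# The voter model on rewiring graphs with arbitrary degrees: a sharp Fisher–Wright criterion, rates, and the consensus time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avena, Baldasso, Hazra, den Hollander and Quattropani proved a Fisher–Wright limit for the voter model on a randomly rewiring $d$-regular graph, $d\ge3$, started from a uniform graph and i.i.d. opinions. We treat arbitrary degree sequences, initial graphs and initial opinions. The Fisher–Wright limit holds if and only if the largest degree is negligible compared with the number of edges. We identify the diffusion constant and give an error bound that is uniform in time and, for regular graphs, optimal up to logarithms. We also answer two questions left open in their paper, on the consensus time and on the pathwise behaviour of the discordant edges.

## 1. Introduction

### 1.1 The model

Give each vertex $x\in[n]$ a number $d_x\ge1$ of stubs, with $M=\sum_x d_x$ even. Let $S$ be the set of stubs, and let $[a]$ be the vertex of stub $a$. A *graph* is a perfect matching $g$ of $S$, and $ga$ is the partner of $a$. Let $\mu$ be the uniform law on graphs.

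The process $(G_t,\eta_t)$, with $\eta_t\in\{0,1\}^n$, evolves as in [1].

- **Rewiring.** Each stub, at rate $\nu/4$, is matched to another stub chosen uniformly. Their former partners are matched to each other.
- **Voting.** Each stub $a$ rings at rate $1/d_{[a]}$, and then $[a]$ copies the opinion of $[G_ta]$.

Put
$$\pi(x)=\frac{d_x}{M},\qquad p=\max_x\pi(x),\qquad \alpha=\sum_x\pi(x)^2,\qquad \ell=\log(e/p).$$
Note that $1/M\le\alpha\le p\le\sqrt\alpha$. We study the weighted opinion density and the density of discordant edges,
$$U_t=\sum_x\pi(x)\eta_t(x),\qquad D_t=\frac1M\sum_{a}\mathbf 1\{\eta_t([a])\ne\eta_t([G_ta])\},$$
and the consensus time $\tau_{\rm cons}=\inf\{t:U_t\in\{0,1\}\}$. For regular graphs, $p=\alpha=1/n$ and $U_t$ is the fraction of vertices with opinion 1.

Let $B^{\theta,u}$ be the Fisher–Wright diffusion
$$dB_s=\sqrt{2\theta B_s(1-B_s)}\,d\mathsf W_s,\qquad B_0=u.$$

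### 1.2 Previous results

To my knowledge, the best result for this model is [1, Theorem 2.5]. It assumes that all degrees equal a fixed $d\ge3$, that $\nu>0$ is fixed, that $G_0\sim\mu$, and that the opinions are i.i.d. Bernoulli($u$) and independent of $G_0$. It concludes, without a rate, that $(U_{ns})_{s\ge0}\Rightarrow B^{\vartheta_{d,\nu},u}$, where
$$1-\vartheta_{d,\nu}=\cfrac{1}{d(1+\frac{\nu}{2})-\cfrac{d-1}{d(1+\frac{2\nu}{2})-\cfrac{d-1}{d(1+\frac{3\nu}{2})-\cdots}}}.\tag{1}$$
The asymptotics of $\tau_{\rm cons}$ and the pathwise convergence of $D_t$ are left open in [1, Remarks 2.6 and 2.12].

For static graphs, Chen, Choi and Cox [6] and Oliveira [12] give sufficient conditions for mean-field behaviour. Hermon, Li, Yao and Zhang [11] express the meeting time on static configuration models through a Galton–Watson tree. Uniform concentration of $D_t$ on static random regular graphs is proved in [2] up to time $n^{1-\epsilon}$.

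For heterogeneous degrees, Sood and Redner [16] predicted a consensus time of order $1/\alpha$, and [3] gives numerical evidence for Fisher–Wright behaviour with heavy tails. For other dynamic graphs and update rules, Fernley [9] finds the order of the consensus time up to logarithms, and Rocha Avila, Dell and Lapinskas [14] prove conductance bounds. Neither gives a scaling limit.

### 1.3 The diffusion constant

Let $\hat d$ be the degree of a vertex drawn from $\pi$, and $d^*$ the degree of a vertex drawn from $\pi^2/\alpha$.

The *forest process* starts with two vertices, of independent degrees distributed as $d^*$ and $\hat d$, joined by one edge. All their other stubs are free, and each of the two vertices carries a walker. Then:

- Each edge is deleted at rate $\nu$, which frees its two stubs.
- Each walker, at rate 1, picks a uniform stub of its vertex and crosses the edge there. If the stub is free, it is first attached to a new vertex with an independent degree distributed as $\hat d$.

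Let $\vartheta$ be the probability that the walkers never meet. Let $\vartheta_{\rm e}$ be the same probability when both initial degrees are distributed as $\hat d$. Both lie in $[\nu/(2+\nu),1]$, because the first event may be the deletion of the initial edge.

For $d$-regular graphs, $\vartheta=\vartheta_{\rm e}=\vartheta_{d,\nu}$. Indeed, let $\chi_i$ be the probability that the distance between the walkers ever reaches $i-1$ from $i$. A first-step decomposition gives
$$\chi_i=\frac1{d(1+i\nu/2)-(d-1)\chi_{i+1}}.$$
Truncating (1) amounts to killing the process at a large distance, so the truncations increase to $\chi_1=1-\vartheta$.

### 1.4 New results

Fix $\nu_0>0$ and assume $\nu\ge\nu_0$. **Unless stated otherwise, the constants $c$, $C$ and those in $O(\cdot)$ depend only on $\nu_0$.** Write $\|f\|=\max_{0\le k\le4}\|f^{(k)}\|_\infty$.

**Theorem 1 (quantitative limit).** For every degree sequence, every initial state $(g,\xi)$ with $U_0=u$, and every $f\in C^4[0,1]$,
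$$\sup_{s\ge0}\Big|\mathbb E_{g,\xi}f(U_{s/\alpha})-\mathbb Ef(B^{\vartheta,u}_s)\Big|\le C\|f\|\,p\log^2(e/p).$$

**Theorem 2 (sharp criterion).** Fix $\nu>0$. Take any sequence of degree sequences and of possibly random initial states with $U_0\to u\in(0,1)$ in probability. The following are equivalent.

- (a) $p\to0$, that is, $\max_xd_x=o(M)$.
- (b) There are $\gamma_n>0$ with $(U_{\gamma_ns})_{s\ge0}\Rightarrow B^{1/2,u}$ in the Skorokhod $J_1$ topology.

When they hold, one can take $\gamma_n=1/(2\vartheta\alpha)$.

**Theorem 3 (consensus time).** Let $H(u)=-u\log u-(1-u)\log(1-u)$. If $p\log M\le c$, then for every initial state with $U_0=u$,
$$\Big|\alpha\,\mathbb E_{g,\xi}\tau_{\rm cons}-\frac{H(u)}{\vartheta}\Big|\le Cp\log^2M.$$
In the setting of Theorem 2, if $p\log^2M\to0$, then $2\vartheta\alpha\,\tau_{\rm cons}$ converges in law to the absorption time of $B^{1/2,u}$, jointly with the path. Its mean converges as well.

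**Theorem 4 (pathwise homogenisation).** There is $C=C(\nu)$ with the following property. For every degree sequence and initial state, with probability at least $1-1/M$, simultaneously for all $t\ge C\log M$,
$$|D_t-2\vartheta_{\rm e}U_t(1-U_t)|\le C\sqrt\alpha\log^2M,\qquad \Big|\frac1n\sum_x\eta_t(x)-U_t\Big|\le \frac{CM}{nd_{\min}}\sqrt\alpha\log^2M.$$

**Regular graphs.** For fixed $d\ge1$, including the new cases $d=1,2$, and from every initial state:

- The limit theorem of [1] holds, with error $O(n^{-1}\log^2n)$ in the sense of Theorem 1.
- $\mathbb E\tau_{\rm cons}=nH(u)/\vartheta_{d,\nu}+O(\log^2n)$.
- $\sup_{t\ge C\log n}|D_t-2\vartheta_{d,\nu}U_t(1-U_t)|=O(n^{-1/2}\log^2n)$ with high probability.

Here the constants may depend on $d$ and $\nu$. The last two statements answer the questions in [1] and correct the constants proposed there. Remark 2.6 of [1] has an extra factor 2, and Remark 2.12(2) omits $\vartheta_{d,\nu}$.

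**Optimality of the rate.** For regular graphs the error in Theorem 1 cannot be $o(1/n)$. Start from a bipartite graph whose two sides have opposite opinions, so that $u=1/2$ and $\mathbb ED_t\ge e^{-(2+\nu)t}$. Then $\mathbb EU_t^2-u^2=n^{-1}\int_0^t\mathbb ED_s\,ds$, whereas $\mathbb EB_{t/n}^2-u^2\le t/(2n)$. For small fixed $t$ these differ by order $1/n$.

**Power laws.** Take $d_x=\lceil(n/x)^{1/a}\rceil$, adjusted for parity. The Fisher–Wright limit holds exactly when $a\ge1$. For $1<a<2$ the consensus time has order $n^{2-2/a}$, the order predicted in [16].

**Method.** The proof builds an exact corrector from the expected meeting time of two walks. It uses the perturbed test function method [13], Kac's formula as in [4, 6, 9], and a local exploration in the spirit of [1]. No result of [1] is used.

Except in the proof of (b)⇒(a) in Theorem 2, we assume that $p$ is smaller than a suitable constant, so that $M\ge1/p$ is large. Theorem 1 is trivial otherwise.

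## 2. Mixing and stability

Matching $a$ to $b$ conjugates $g$ by the transposition of $ga$ and $b$. Hence we may write $G_t=\sigma_tG_0\sigma_t^{-1}$, where $\sigma_t$ starts at the identity and each transposition of $S$ is applied at rate
$$\kappa=\frac{\nu}{2(M-1)}.$$

We use the theorem of Diaconis and Shahshahani [7]; see also [15, Theorem 1.1]. The shuffle that swaps two independent uniform cards out of $M$ has spectral gap $2/M$. After at least $\frac12M\log M$ steps, its density with respect to the uniform law has $L^2$ norm bounded by an absolute constant.

The walk $\sigma_t$ is this shuffle run at rate $\kappa M^2/2\ge\nu M/4$. For $t\ge C\log M$, the probability of fewer than $\frac12M\log M$ steps is at most $1/M!$, and every density has $L^2$ norm at most $\sqrt{M!}$. Therefore:

> **(DS)** The graph chain has spectral gap at least $\nu/2$. From any initial graph, the $\mu$-density of $G_t$ has $L^2(\mu)$ norm at most $C$ for $t\ge C\log M$.

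Let $q_g(x,y)$ be the fraction of the stubs of $x$ that are matched to stubs of $y$. Then $\pi(x)q_g(x,y)$ is symmetric in $x$ and $y$.

Let $Z_t=(G_t,X_t,Y_t)$, where, given the graph path, $X$ and $Y$ are independent rate-1 walks with jump kernel $q_{G_t}$. This chain is reversible for $m=\mu\otimes\pi\otimes\pi$. Write $\mathcal L$, $P_t$ and $\mathcal E$ for its generator, semigroup and Dirichlet form. Given the graph path, $\pi$ is invariant for each walk.

**Lemma 1.**

- (a) $\operatorname{Var}_m f\le(2+18/\nu)\,\mathcal E(f)$ for every $f$.
- (b) There is $r=C\log M$ such that, for $t\ge r$ and any initial law, the $m$-density of $Z_t$ is within $M^{-20}$ of $1$ in $L^2(m)$.

*Proof.* (a) Split $\mathcal E=\mathcal E_{\rm gr}+\mathcal E_{\rm w}$ into its graph and walk parts. Let $\bar f(x,y)=\sum_g\mu(g)f(g,x,y)$ and $b=\|f-\bar f\|_2$. By (DS), $b^2\le(2/\nu)\mathcal E_{\rm gr}(f)$.

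For $x\ne y$, the $\mu$-average of $q_g(x,y)$ is $d_y/(M-1)\ge\pi(y)$. So $\mathcal E_{\rm w}(\bar f)$ dominates the Dirichlet form of the chain that resamples each coordinate from $\pi$ at rate 1. That chain has gap 1, so $\operatorname{Var}\bar f\le\mathcal E_{\rm w}(\bar f)$. Since $\mathcal E_{\rm w}(\cdot)\le4\|\cdot\|_2^2$,
$$\operatorname{Var}f=b^2+\operatorname{Var}\bar f\le b^2+\big(\mathcal E_{\rm w}(f)^{1/2}+2b\big)^2\le9b^2+2\mathcal E_{\rm w}(f).$$

(b) Since $\pi\ge1/M$, the law of $Z_t$ started from $(g,x,y)$ is at most $M^2\,\mathbb P_g(G_t\in\cdot)\otimes\pi\otimes\pi$. By (DS), its density has norm at most $CM^2$ at a time $C\log M$. Now apply (a) for a further time $C\log M$. ∎

We fix this $r$, enlarged if necessary so that $e^{-\nu_0r}\le1/M$.

Let $\operatorname{dist}(g,g')=M^{-1}\#\{a:ga\ne g'a\}$ and $|\eta-\eta'|_\pi=\sum_x\pi(x)|\eta(x)-\eta'(x)|$.

**Lemma 2.** Run two systems from $(g,\xi)$ and $(g',\xi')$ with the same transpositions and voting clocks. Then $\operatorname{dist}(G_t,G'_t)=\operatorname{dist}(g,g')$ and
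$$\mathbb E|\eta_t-\eta'_t|_\pi\le|\xi-\xi'|_\pi+t\operatorname{dist}(g,g').$$

*Proof.* Conjugation preserves $\operatorname{dist}$. The drift of $|\eta-\eta'|_\pi$ is
$$\frac1M\sum_a\Big(|\eta([Ga])-\eta'([G'a])|-|\eta([a])-\eta'([a])|\Big).$$
Replacing $G'$ by $G$ changes this by at most $\operatorname{dist}(G,G')$ and makes it zero. ∎

The next lemma lets us forget the initial graph in time $O(\ell)$, which may be far below the mixing time. The count of short cycles is in the spirit of [5].

**Lemma 3.** There is $t_0\le C\ell$ such that, from any initial graph, $G_{t_0}$ can be coupled with some $G'\sim\mu$ so that $\mathbb E\operatorname{dist}(G_{t_0},G')\le Cp^3$.

*Proof.* If $M\le p^{-6}$, take $t_0=r$ and use Lemma 1(b). Assume now that $M>p^{-6}$.

Call a cycle of $\sigma_t$ short if its length is at most $\sqrt M$, and let $N_t$ count the short cycles. At least $N_t(M-1)/2$ transpositions merge a short cycle with another cycle, and each of them lowers $N_t$. The count rises only when a split produces a short cycle. At most $M^{3/2}$ transpositions do this, and each raises the count by at most 2. Thus
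$$\frac{d}{dt}\mathbb EN_t\le-\frac\nu4\,\mathbb EN_t+2\kappa M^{3/2}.$$
There are at most $\sqrt M$ other cycles, so $\sigma_t$ has on average at most $Me^{-\nu t/4}+6\sqrt M$ cycles.

Choose a uniform point in each cycle, and compose $\sigma_t$ with a uniform cyclic permutation of these points. The result is an $M$-cycle that differs from $\sigma_t$ only at the chosen points. Its law is invariant under conjugation, so it is a uniform $M$-cycle.

The same construction applies to a uniform permutation $\sigma'$, which is the case $t=\infty$. So $\sigma_t$ and $\sigma'$ can be coupled to differ, on average, in at most $Me^{-\nu t/4}+12\sqrt M$ points. Each such point affects at most one edge. Hence $G'=\sigma'g\sigma'^{-1}$ satisfies
$$\mathbb E\operatorname{dist}(G_t,G')\le2e^{-\nu t/4}+24M^{-1/2}.$$
Take $t_0=12\ell/\nu_0$. ∎

## 3. The meeting time

Let $\tau=\inf\{t\ge0:X_t=Y_t\}$. Under $\mathbb P_*$, draw $G_0\sim\mu$ and $X_0\sim\pi^2/\alpha$ independently, and then $Y_0\sim q_{G_0}(X_0,\cdot)$. Define $\mathbb P_{\rm e}$ in the same way with $X_0\sim\pi$.

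**Lemma 4.** For all $s\ge0$,
$$|\mathbb P_*(\tau>s)-\vartheta|\le e^{-\nu s}+Cp(1+s)^2.$$
The same bound holds for $\mathbb P_{\rm e}$ and $\vartheta_{\rm e}$.

*Proof.* We run $Z$ while keeping a set of *known* edges of $G_t$. Initially only the edge used to choose $Y_0$ is known. An edge becomes known when a walker crosses it.

Suppose $k$ edges are known, and let $S'$ be the set of the other $M-2k$ stubs. A known edge is *forgotten* when one of its stubs is transposed with a stub of $S'$. It is also forgotten at an extra rate $2\kappa$, with no change to the graph. Its total rate of being forgotten is
$$2\kappa(|S'|+1)=\nu-\frac{2\nu(k-1)}{M-1}.$$
We stop if a transposition involves two different known edges, which happens at rate $\nu k(k-1)/(M-1)$. We observe the walkers' steps and the known edges, but not the reason why an edge is forgotten.

*Claim: until we stop, given the observations, the restriction of $G_t$ to $S'$ is a uniform matching.*

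The rates of stepping, forgetting and stopping do not depend on this restriction. Uniformity is preserved by transpositions inside $S'$ and by revealing the partner of one stub.

Suppose an edge $e$ is forgotten. The new matching of $S'\cup e$ has a law invariant under permutations of $S'$. It contains $e$ with probability $1/(|S'|+1)$, as a uniform matching does. Permutations of $S'$ act transitively on the matchings that contain $e$, and also on those that do not. So the new matching is uniform, which proves the claim.

We now couple the known edges and the walkers with the forest process. Condition on the times of the walkers' steps, and let $N-1\sim\mathrm{Poisson}(2s)$ be their number in $[0,s]$. At most $N$ edges are created. The coupling can fail in two ways.

First, the stopping rule and the difference in deletion rates cause failure at rate $3\nu k(k-1)/(M-1)$. In the forest, $\mathbb E\int_0^s\nu k_t\,dt$ is the expected number of deletions, which is at most $N$. So this failure has probability at most $3N^2/(M-1)$.

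Second, to reveal the partner of a stub $a\in S'$, draw $b$ uniformly from $S$ and give the new forest vertex the degree $d_{[b]}$. In the graph, accept $b$ if $b\in S'\setminus\{a\}$ and redraw otherwise. The two processes agree unless $[b]$ has already been visited. This has probability at most $Np$ for each created edge.

The total failure probability is at most $Cp\,\mathbb EN^2\le Cp(1+s)^2$.

In the forest, walkers that are connected and have not met become permanently disconnected at rate at least $\nu$. So their first meeting occurs in $(s,\infty)$ with probability at most $e^{-\nu s}$. ∎

Define
$$h(z)=\mathbb E_z\tau,\qquad T=m(h),\qquad\phi=\frac hT-1,\qquad\beta(g,x)=\sum_y\pi(y)|\phi(g,x,y)|.$$
The function $h$ is symmetric in $x$ and $y$. It vanishes on the diagonal $\{x=y\}$, and $\mathcal Lh=-1$ off the diagonal.

**Lemma 5.**

- (a) $|2\vartheta\alpha T-1|\le Cp\ell^2$. In particular, $c\le\alpha T\le C$.
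- (b) $m(|\phi|)\le C\alpha\ell$.
- (c) If $p\log M\le1$, then $\beta(g,x)\le Cp\log M$ for all $g$ and $x$.

*Proof.* We have $\mathcal E(h)=-m(h\mathcal Lh)=T$. The diagonal has $m$-measure $\alpha$, so Lemma 1(a) gives
$$\alpha T^2\le\operatorname{Var}_mh\le CT.$$
Hence $T\le C/\alpha$ and $\|h-T\|_2\le C/p$. By Lemma 1(a) we can choose $s=C\ell$ with
$$\|P_sh-T\|_2\le p^2\le\alpha,\qquad e^{-\nu s}\le p.$$
We will also use $h\le t+P_th$, which holds for every $t\ge0$.

(a) On the diagonal, $\mathcal Lh(g,x,x)=2\sum_yq_g(x,y)h(g,x,y)$. So the identity $m(\mathcal Lh)=0$ is Kac's formula
$$2\alpha\,\mathbb E_*\tau=1-\alpha.\tag{2}$$
The initial law of $\mathbb P_*$ has $m$-density $q_g(y,x)/\alpha\le1/\alpha$. Therefore $\mathbb E_*|P_sh(Z_t)-T|\le1$ for every $t$.

By the Markov property,
$$\mathbb E_*\tau=\mathbb E_*[\tau\wedge2s]+\mathbb E_*[P_sh(Z_s);\tau>s]-\mathbb E_*[h(Z_{2s});s<\tau\le2s].$$
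The second term is $T\,\mathbb P_*(\tau>s)+O(1)$. The last expectation is at most $(s+T)\mathbb P_*(s<\tau\le2s)+1$. Lemma 4 now gives
$$\mathbb E_*\tau=T\vartheta+O(\ell+Tp\ell^2).$$
Insert this in (2) and use $\alpha T\le C$.

(b) We have $m(|h-T|)=2m((h-T)_+)\le2s+2\|P_sh-T\|_2\le C\ell$. Divide by $T$.

(c) By Lemma 1(b), $|P_rh-T|\le M^{-20}\|h-T\|_2\le1$ everywhere. So $h\le T+r+1$. Splitting according to whether $\tau>r$ gives
$$P_rh(z)\le h(z)+(T+r+1)\mathbb P_z(\tau\le r).$$
Consequently,
$$|h(z)-T|\le r+1+(T+r+1)\,\mathbb P_z(\tau\le r).\tag{3}$$

Start from $G_0=g$, $X_0=x$ and $Y_0\sim\pi$. Given the paths of $G$ and $X$, the position $Y_t$ has law $\pi$ at every time. So the walks start together with probability at most $p$, and each step of $X$ lands on $Y$ with probability at most $p$. Also, $Y$ steps onto $X_t$ at mean rate at most $\pi(X_t)\le p$. Thus
$$\sum_y\pi(y)\mathbb P_{g,x,y}(\tau\le r)\le p(1+2r).$$
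Average (3) over $y$, divide by $T$, and use $1/T\le Cp$. ∎

## 4. The corrector

Let $L$ be the generator of $(G_t,\eta_t)$, and let $c_x=c_x(g,\eta)\le1$ be the rate at which $x$ changes its opinion. Put
$$v=U(1-U),\qquad\Gamma=\sum_xc_x\pi(x)^2\le\alpha.$$
The symmetry of $\pi(x)q_g(x,y)$ gives $LU=0$. So $U_t$ is a martingale with $d\langle U\rangle_t=\Gamma\,dt$, and $Lv=-\Gamma$.

For a function $k(g,x,y)$, define
$$\Lambda k(g,\eta)=\sum_{x,y}\pi(x)\pi(y)\,k(g,x,y)\,\eta(x)(1-\eta(y)).$$
Diagonal terms do not contribute, and $\Lambda1=v$.

**Lemma 6.** If $k$ vanishes on the diagonal, then $L\Lambda k=\Lambda\mathcal Lk$.

*Proof.* The rewiring generator acts only on $g$, so it commutes with $\Lambda$. Now fix $g$. For $x\ne y$, applying the voting generator to $\eta(x)(1-\eta(y))$ as a function of $\eta$ is the same as applying the generator of the two walks to it as a function of $(x,y)$. Only such pairs occur, since $k=0$ on the diagonal. The generator of the two walks is self-adjoint in $L^2(\pi\otimes\pi)$, so it can be moved onto $k$. ∎

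Our corrector is $R=\Lambda\phi=\Lambda h/T-v$. Lemma 6 gives $L\Lambda h=-v$, and hence the exact identity
$$LR=\Gamma-\frac vT.\tag{4}$$
Let $\nabla_x$ denote the change caused by flipping the opinion of $x$. Since $\phi$ is symmetric,
$$|\nabla_xR|\le\pi(x)\beta(g,x),\qquad|R|\le\min_{i\in\{0,1\}}\sum_{x:\,\eta(x)=i}\pi(x)\beta(g,x).\tag{5}$$

**Lemma 7.** For $F\in C^4[0,1]$, let $\Phi_F=F(U)-\frac12F''(U)R$. Let $[F]_j$ be the maximum of $|F^{(j)}|$ on $[U-p,U+p]\cap[0,1]$. Then
$$\Big|L\Phi_F-\frac{v}{2T}F''(U)\Big|\le[F]_3\sum_xc_x\pi(x)^2\beta(g,x)+[F]_4\,\Gamma|R|.$$

*Proof.* Since $LU=0$, Taylor's formula gives
$$\big|LF(U)-\tfrac12F''(U)\Gamma\big|\le\tfrac16[F]_3\sum_xc_x\pi(x)^3,\qquad|LF''(U)|\le\tfrac12[F]_4\Gamma.$$
Rewiring does not change $U$, so
$$L\big(F''(U)R\big)=F''(U)\,LR+R\,LF''(U)+\sum_xc_x\,\nabla_xF''(U)\,\nabla_xR.$$
By (4), the two terms $\frac12F''(U)\Gamma$ cancel in $L\Phi_F$. Bound the remaining terms using (5) and $|\nabla_xF''(U)|\le[F]_3\pi(x)$. Finally, $\pi(x)\le\beta(g,x)$, because $\phi=-1$ on the diagonal. ∎

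## 5. Proofs of Theorems 1 and 2

Let $Q_s$ be the semigroup of $B^{1/2,\cdot}$, with generator $\frac12z(1-z)\partial_z^2$. It maps polynomials to polynomials. For a polynomial $f$, the function $y=(Q_sf)^{(j)}$ solves
$$\partial_sy=\tfrac12z(1-z)y''+\tfrac j2(1-2z)y'-\tbinom j2y.$$
At $0$ and $1$ the diffusion coefficient vanishes and the drift points inwards. The maximum principle gives the classical bound (cf. [8])
$$\|(Q_sf)^{(j)}\|_\infty\le e^{-\binom j2s}\|f^{(j)}\|_\infty.\tag{6}$$

### Proof of Theorem 1

By density in $C^4$, we may take $f$ to be a polynomial with $\|f\|\le1$. Then (6) gives $|\partial_sQ_sf|\le e^{-s}$.

**Step 1: a stationary graph.** Suppose $G_0\sim\mu$. The initial opinions may depend on $G_0$ in any way. Fix $t$ and let $F_s=Q_{(t-s)/T}f$ for $0\le s\le t$. Then $\partial_sF_s(U)=-\frac v{2T}F_s''(U)$, and (6) gives
$$|\partial_sF_s''|\le CT^{-1}e^{-(t-s)/T}.$$

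Put $\bar\beta(g)=\sum_x\pi(x)\beta(g,x)$. We have $|R|\le\bar\beta$, $\Gamma\le p$ and $1/T\le Cp$. So Lemma 7 and (6) give
$$|(\partial_s+L)\Phi_{F_s}|\le Cp\,e^{-(t-s)/T}\,\bar\beta(g).$$
By Lemma 5(b), $\mathbb E\bar\beta(G_s)=m(|\phi|)\le C\alpha\ell$ for all $s$. Dynkin's formula yields
$$|\mathbb Ef(U_t)-\mathbb EQ_{t/T}f(U_0)|\le C\alpha\ell+CpT\alpha\ell\le Cp\ell.\tag{7}$$

**Step 2: any initial state, and $t\le t_1:=\ell T$.** We show that
$$|\mathbb E_{g,\xi}f(U_t)-Q_{t/T}f(u)|\le Cp\ell.\tag{8}$$
For every $F\in C^2$, the martingale property gives
$$|\mathbb EF(U_t)-F(u)|\le\tfrac12\|F''\|_\infty\,\alpha t.\tag{9}$$
Together with $|\partial_sQ_sf|\le1$, this proves (8) for $t\le t_0$, where $t_0$ is as in Lemma 3.

For $t_0<t\le t_1$, start a second system at time $t_0$ from $(G',\eta_{t_0})$, with $G'$ from Lemma 3. Since $T\le Cp^{-2}$, Lemma 2 gives
$$\mathbb E|U_t-U'_t|\le Cp^3t_1\le Cp\ell.$$
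By (7) and then (9),
$$\mathbb Ef(U'_t)=\mathbb EQ_{(t-t_0)/T}f(U_{t_0})+O(p\ell)=Q_{t/T}f(u)+O(p\ell).$$
This proves (8).

**Step 3: $t>t_1$.** Applying (8) to the function $z(1-z)$ gives $\mathbb Ev_{t_1}\le e^{-\ell}+Cp\ell$. Since $U$ is a martingale in $[0,1]$,
$$|\mathbb Ef(U_t)-\mathbb Ef(U_{t_1})|\le\mathbb E(U_t-U_{t_1})^2\le\mathbb Ev_{t_1}.$$
Also $|Q_{t/T}f-Q_\ell f|\le e^{-\ell}\le p$. So (8) holds for all $t$.

**Step 4: the time scale.** By Lemma 5(a) and $|\partial_sQ_sf|\le e^{-s}$,
$$\sup_t|Q_{t/T}f(u)-Q_{2\vartheta\alpha t}f(u)|\le Cp\ell^2\sup_{s\ge0} se^{-s/2}\le Cp\ell^2.$$
Since $Q_{2\vartheta\alpha t}f(u)=\mathbb Ef(B^{\vartheta,u}_{\alpha t})$, the theorem follows. ∎

### Proof of Theorem 2

**(a)⇒(b).** Take $\gamma_n=1/(2\vartheta\alpha)$. The bracket of the martingale $U_{\gamma_ns}$ grows at rate at most $\alpha\gamma_n\le C$, so Aldous's criterion gives tightness.

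By Theorem 1 and polynomial approximation, for every continuous $f$ and every $s$,
$$\sup_{g,\xi}|\mathbb E_{g,\xi}f(U_{\gamma_ns})-Q_sf(U_0)|\to0.$$
Because this is uniform in the initial state, the Markov property gives convergence of the finite-dimensional distributions.

**(b)⇒(a).** Suppose that, along a subsequence, some vertex $z=z_n$ has $\pi(z)$ bounded away from zero.

The quantity $\mathbb E(U_{\gamma_n}-U_0)^2$ is at most $\gamma_n$ and has a positive limit. So eventually $\gamma_n\ge t$, for some fixed $t>0$. The limit process is continuous, and a flip at $z$ makes $U$ jump by $\pi(z)$. Therefore the probability $\epsilon_n$ that $z$ flips during $[0,t]$ tends to zero.

Call a vertex $x\ne z$ *opposed* at time $s$ if $\eta_s(x)\ne\eta_0(z)$. Let $\omega_s$ be the $\pi$-mass of the opposed vertices. Let $A_s$ be the fraction of the stubs of $z$ that are matched to opposed vertices. By the martingale property, for $s\le t$,
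$$\mathbb E\omega_s\ge\mathbb E\min(U_0,1-U_0)-\epsilon_n,$$
which is bounded away from zero for large $n$.

A stub acquires any given new partner at rate $2\kappa=\nu/(M-1)$, and each vertex flips at rate at most 1. Hence
$$\frac d{ds}\mathbb EA_s\ge\nu\,\mathbb E\omega_s-(1+\nu)\mathbb EA_s.$$
So $\int_0^t\mathbb EA_s\,ds$ is bounded away from zero. Until its first flip, $z$ flips at rate $A_s$. Thus
$$\epsilon_n\ge\int_0^t\mathbb EA_s\,ds-t\epsilon_n,$$
which contradicts $\epsilon_n\to0$. ∎

## 6. Proof of Theorem 3

By Lemma 5(c), we can fix $\delta=Cp\log M$ with $\delta\ge2p$ and $\beta\le\delta$ everywhere. We choose $c$ in the theorem so small that $\delta\le1/32$. The chain is finite and consensus is reachable from every state, so $\mathbb E\tau_{\rm cons}<\infty$.

**Lemma 8.** There is $t_2\le C\delta\alpha^{-1}\log M$ such that $\mathbb P_{g,\xi}(\tau_{\rm cons}\le t_2)\ge1/2$ whenever $v_0\le\delta$.

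*Proof.* By symmetry between the opinions, assume $U_0\le2\delta$.

Given the graph path, let $K_j$ be the transition kernel of one walk over the block $[jr,(j+1)r]$. Apply Lemma 1(b) to two walks started at $x$ at time $jr$. If $X$ and $Y$ denote their endpoints, then
$$\mathbb E\sum_y(K_j(x,y)-\pi(y))^2=\mathbb P(X=Y)-2\mathbb E\pi(X)+\alpha\le3M^{-20}.$$
So, with probability $1-O(M^{-7})$, we have $|K_j(x,y)-\pi(y)|\le M^{-5}$ for all $x,y$ and all $j\le M^2$. Condition on a graph path with this property.

Opinions are traced backwards in time by coalescing walks. Over block $j$, the backward kernel from $y$ to $x$ is $\pi(x)K_j(x,y)/\pi(y)$. Each of its rows is within $M^{-4}$ of $\pi$ in total variation.

Trace all vertices back from time $(J+1)r$, where $J\le M^2$ is chosen below. Let $a_j$ be the expected number of distinct ancestors after $j$ blocks. This sequence is non-increasing, and $a_0=n\le M$.

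Coalescing walks can be obtained from independent walks by deleting one of two surviving walks whenever they meet. So the number of survivors of a block is at most the number of distinct endpoints of the independent walks. The function
$$\psi(k)=\sum_x\big(1-(1-\pi(x))^k\big)$$
is concave, so Jensen's inequality gives $a_{j+1}\le\psi(a_j)+M^{-2}$.

For real $k\ge2$ and $z\in[0,1]$,
$$(1-z)^k-1+kz\ge\int_0^{kz}(1-e^{-y/2})\,dy\ge c\min(kz,k^2z^2).$$
Since $\pi(x)\ge\pi(x)^2/p$, it follows that $k-\psi(k)\ge c\alpha k\min(k,1/p)$. As $\alpha\ge1/M$, the error $M^{-2}$ can be absorbed. Thus
$$a_{j+1}\le a_j\big(1-c\alpha\min(a_j,1/p)\big)\qquad\text{whenever }a_j\ge2.$$

Hence $a_j\le1/p$ after $Cp\alpha^{-1}\log M$ blocks. From then on, $1/a_{j+1}\ge1/a_j+c\alpha$ as long as $a_j\ge2$. So $a_J\le1/(16\delta)$ for $J=\lceil C\delta/\alpha\rceil$, which is at most $M^2$.

In the last block, each remaining line ends at an initial opinion 1 with probability at most $U_0+M^{-4}\le3\delta$. So opinion 1 survives with conditional probability at most $3/16$. Take $t_2=(J+1)r$. ∎

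**A regularised entropy.** For $\epsilon\in\{\delta,2\delta\}$, let $w(z)=z(1-z)+\epsilon$. Let $F$ and $\Psi$ vanish at $0$ and $1$ and satisfy
$$F''=-1/w,\qquad\Psi''=-1/w^2.$$
The Green function of $-\partial_z^2$ on $[0,1]$ is $\min(u,z)(1-\max(u,z))$, which is at most $z(1-z)$. Since $H''=-1/(z(1-z))$ and $\int_0^1dz/w\le C\log M$, we get
$$0\le H-F\le C\delta\log M,\qquad0\le\Psi\le C\log M.$$

Because $p\le\epsilon/2$, we have $w(z)/w(U)\in[1/2,3/2]$ whenever $|z-U|\le p$. Write $w=w(U)$ from now on. Taylor's formula gives $L\Psi(U)\le-c\,\Gamma/w^2$. By Dynkin's formula,
$$\mathbb E\int_0^{\tau_{\rm cons}}\frac{\Gamma}{w^2}\,dt\le C\log M.\tag{10}$$

By (5), $|R|\le\delta\min(U,1-U)\le2\delta w$, so $|\Phi_F-F(U)|\le\delta$. Moreover $[F]_3\le C/w^2$ and $[F]_4\le C/w^3$. Lemma 7 therefore gives
$$\Big|L\Phi_F+\frac{v}{2Tw}\Big|\le C\delta\,\frac{\Gamma}{w^2}.$$
The function $\Phi_F$ vanishes at consensus. Dynkin's formula and (10) yield
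$$I(\epsilon):=\mathbb E\int_0^{\tau_{\rm cons}}\frac{v_t}{v_t+\epsilon}\,dt=2TH(u)+O(T\delta\log M).\tag{11}$$

**Removing the regularisation.** If $v\ge\delta$, then
$$1-\frac v{v+\delta}\le3\Big(\frac v{v+\delta}-\frac v{v+2\delta}\Big).$$
Let $W$ be the maximum, over initial states, of $\mathbb E\int_0^{\tau_{\rm cons}}\mathbf 1\{v_t\le\delta\}\,dt$. Then
$$0\le\mathbb E\tau_{\rm cons}-I(\delta)\le3\big(I(\delta)-I(2\delta)\big)+W.$$
Lemma 8 and the strong Markov property give $W\le t_2+W/2$, so $W\le2t_2$. With (11),
$$\mathbb E\tau_{\rm cons}=2TH(u)+O(\alpha^{-1}p\log^2M).$$
Lemma 5(a) and $\ell\le C\log M$ now give the first assertion of the theorem.

**Convergence in law.** By Theorem 2 and Skorokhod's representation theorem, we may assume that the rescaled paths converge almost surely, locally uniformly, to $B^{1/2,u}$. Let $\zeta_n$ and $\zeta$ be the hitting times of $\{0,1\}$ by these paths and by the limit.

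Then $\liminf\zeta_n\ge\zeta$ almost surely. The first assertion gives $\mathbb E\zeta_n\to2H(u)$, and $\mathbb E\zeta=2H(u)$ is the classical mean absorption time. By dominated convergence,
$$\mathbb E|\zeta_n-\zeta|=\mathbb E\zeta_n-\mathbb E\zeta+2\,\mathbb E(\zeta-\zeta_n)_+\to0.\qquad∎$$

## 7. Proof of Theorem 4

In this section constants may depend on $\nu$. We may assume that $\sqrt\alpha\log^2M$ is small, since otherwise the claim is trivial. Put
$$\tilde U=\frac{d_{\min}}M\sum_x\eta(x).$$

**Step 1: means.** We show that, from every initial state,
$$\mathbb ED_{3r}=2\vartheta_{\rm e}v_0+O(p\log^2M),\qquad\mathbb E\tilde U_{3r}=\frac{nd_{\min}}{M}U_0+O(1/M).\tag{12}$$
The second estimate follows from Lemma 1(b) and the backward kernel used in Lemma 8, which gives
$$\mathbb E_{g,\xi}\eta_t(y)=\sum_x\xi(x)\frac{\pi(x)}{\pi(y)}\mathbb P_{g,x}(X_t=y).$$

For the first, write $D=2\Lambda k_0$, where
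$$k_0(g,x,y)=\mathbf 1\{x\ne y\}\frac{q_g(x,y)}{\pi(y)}\le M.$$
Let $k_t(z)=\mathbb E_z[k_0(Z_t);\tau>t]$. This function vanishes on the diagonal and solves $\partial_tk_t=\mathcal Lk_t$ off it. By Lemma 6, $\mathbb E_{g,\xi}D_t=2\Lambda k_t(g,\xi)$.

By reversibility, $k_t$ is the $m$-density of $\mathbb P_{\rm e}(Z_t\in\cdot\,,\tau>t)$. Hence
$$\|P_rk_r-k_{2r}\|_{L^1(m)}=\mathbb P_{\rm e}(r<\tau\le2r),\qquad\|P_rk_r-\mathbb P_{\rm e}(\tau>r)\|_{L^1(m)}\le M^{-20}.$$
Lemma 4 then gives $\|k_{2r}-\vartheta_{\rm e}\|_{L^1(m)}\le Cp\log^2M$.

Apply the Markov property at time $r$. The law of $G_r$ is within $M^{-20}$ of $\mu$, and $k_{2r}\le M$, so
$$|\mathbb ED_{3r}-2\vartheta_{\rm e}\mathbb Ev_r|\le2\,\mathbb E\sum_{x,y}\pi(x)\pi(y)|k_{2r}(G_r,x,y)-\vartheta_{\rm e}|\le Cp\log^2M.$$
Finally $|\mathbb Ev_r-v_0|\le\alpha r$, which proves (12).

**Step 2: concentration.** Each $\Theta\in\{U,\tilde U,D\}$ satisfies
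$$|\Theta(g,\eta)-\Theta(g',\eta')|\le\operatorname{dist}(g,g')+2|\eta-\eta'|_\pi.$$
Consider the martingale $N_s=\mathbb E[\Theta_{3r}\mid\mathcal F_s]$, $0\le s\le3r$, in the natural filtration. By Lemma 2, a flip at $x$ changes it by at most $2\pi(x)$, and a transposition changes it by at most $4(1+6r)/M$.

Transpositions occur at total rate $\nu M/4$, and $1/M\le\alpha$. So the jumps of $N$ are at most $b=C\sqrt\alpha\log M$, and $\langle N\rangle_{3r}\le V=C\alpha\log^3M$. Freedman's inequality in continuous time [10, Lemma 2.1] states that such a martingale satisfies
$$\mathbb P(|N_{3r}-N_0|\ge\lambda)\le2\exp\Big(-\frac{\lambda^2}{2(V+b\lambda)}\Big).$$
Take $\lambda$ to be a large multiple of $\sqrt\alpha\log^2M$. Apply this to all three observables, starting at time $t-3r$, and use (12) and $p\le\sqrt\alpha$. At each fixed $t\ge3r$, both bounds of the theorem then hold with probability at least $1-M^{-12}$.

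**Step 3: all times.** Cover $[3r,M^3]$ by a grid of mesh $M^{-7}$. With probability $1-O(M^{-2})$, the bounds hold at every grid point.

The process jumps at rate at most $CM$. So, with probability $1-O(M^{-2})$, no grid interval contains two jumps. In that case every state visited during $[3r,M^3]$ is seen at a grid point.

Theorem 3 gives $\mathbb E\tau_{\rm cons}\le C/\alpha\le CM$, so $\tau_{\rm cons}\le M^3$ with probability $1-O(M^{-2})$. After consensus, both left-hand sides in the theorem vanish. Since $M$ is large, the total failure probability is at most $1/M$. ∎
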